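\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=22mm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Selberg's central limit theorem and joint moments\\ for dilates of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selberg's central limit theorem says that $\log\zeta(\frac12+iuT)$, with $u$ uniform on $[1,2]$, is asymptotically a complex Gaussian of variance $\log\log T$. Hughes, Nikeghbali and Yor studied the joint law at several heights $T_1,\dots,T_k$, and proved independence when $T_j=\exp(N^{\lambda_j})$ for distinct exponents $\lambda_j$.

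We determine the limiting joint law for arbitrary heights tending to infinity. It is Gaussian with an explicit covariance, and the coordinates are independent as soon as the heights differ by at least $1$. In particular, $\log\zeta(\frac12+i\alpha_1t),\dots,\log\zeta(\frac12+i\alpha_kt)$ are asymptotically independent, after normalisation, for all distinct positive reals $\alpha_j$.

On the Riemann hypothesis, we also find the order of magnitude of every positive joint moment at comparable heights. For distinct positive $\alpha_j$, the mean of $\prod_j|\zeta(\frac12+i\alpha_jt)|^{2\kappa_j}$ over $[T,2T]$ has order $(\log T)^{\kappa_1^2+\dots+\kappa_k^2}$.

No Diophantine condition is imposed. Both results come from a count of approximate linear relations between logarithms of rationals which is uniform in the real coefficients.
\end{abstract}

\section{Introduction}

The value distribution of the Riemann zeta function on the critical line was determined by Selberg. Write
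\[
\LL(t):=\frac{\log\zeta(\frac12+it)}{\sqrt{\log\log t}}.
\]

\begin{thm}[Selberg~\cite{Selberg}; see also~\cite{Tsang}]
For $t\sim U[T,2T]$, the law of $\LL(t)$ tends to the standard complex Gaussian $\CN(0,1)$ as $T\to\infty$.
\end{thm}

Several multivariate extensions are known. Bombieri and Hejhal~\cite{BH} considered different $L$-functions at a common point. Bourgade~\cite{Bourgade} considered $\zeta$ at bounded translates $t+h_1,\dots,t+h_k$, where fixed distinct shifts give independent limits and shrinking shifts give logarithmic correlations. In these results all the points move at the same speed. Hughes, Nikeghbali and Yor considered points moving at different speeds.

\begin{thm}[Hughes, Nikeghbali and Yor~\cite{HNY}, Theorem 1]\label{HNY}
Fix $\lambda_1>\dots>\lambda_k>0$, and put $T_j=\exp(N^{\lambda_j})$. For $u\sim U[1,2]$, the law of $(\LL(uT_1),\dots,\LL(uT_k))$ tends to $\CN(0,I_k)$ as $N\to\infty$.
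\end{thm}

Each height here exceeds every power of the next, so the oscillations at different heights cannot interfere. The argument says nothing about comparable heights, such as $T$ and $\sqrt2\,T$.

To the right of the critical line, the joint behaviour of the dilates $\zeta(s+i\alpha_jt)$ was the subject of problems posed by Weiermann and by Nakamura (see~\cite{Pan16}). Pa\'nkowski~\cite{Pan26} recently proved that they are jointly universal for all distinct positive $\alpha_j$. On the critical line, Pliego~\cite{Pliego} formulated the expectation that dilates by rationally independent numbers are only weakly correlated. He confirmed it for certain third moments with algebraic dilations, using Baker's theorem. To our knowledge, the joint distribution on the critical line has remained open, already for two dilates with a general irrational ratio. We settle this problem.

\begin{thm}\label{dilates}
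Fix distinct positive reals $\alpha_1,\dots,\alpha_k$. For $t\sim U[T,2T]$, the law of
\[
(\LL(\alpha_1t),\dots,\LL(\alpha_kt))
\]
tends to $\CN(0,I_k)$ as $T\to\infty$.
\end{thm}

The difficulty is that the frequencies $\alpha_j\log p$ may satisfy linear relations, exactly or approximately. For instance, $2^{i\alpha t}=3^{it}$ when $\alpha=\log3/\log2$. To the right of the critical line, finitely many primes approximate $\log\zeta$ to any given accuracy in probability, so only exact relations matter. These are controlled in~\cite{Pan26} by Emsalem's extension of the six exponentials theorem. On the critical line one needs primes up to $\exp((\log T)^{1-o(1)})$, and every relation which holds to within $1/T$ is as harmful as an exact one. The lower bounds for linear forms in logarithms used in~\cite{Pliego} do not reach this range, even for algebraic $\alpha_j$.

Theorems~\ref{HNY} and~\ref{dilates} are both cases of our main theorem, which allows any heights.

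\begin{thm}\label{main}
Let $T_1,\dots,T_k$ be functions of $N$ tending to infinity, and suppose that the limits
\[
c_{jl}:=\lim_{N\to\infty}\min\left(1,\frac{\log^+(1/|T_j-T_l|)}{\log\log T_j}\right)
\]
exist. Then $C=(c_{jl})$ is symmetric and positive semi-definite, and for $u\sim U[1,2]$, the law of
\[
(\LL(uT_1),\dots,\LL(uT_k))
\]
tends to $\CN(0,C)$ as $N\to\infty$. In particular, the limit is $\CN(0,I_k)$ if $|T_j-T_l|\geq1$ for all $j\neq l$.
\end{thm}

The limits $c_{jl}$ always exist along a subsequence, so Theorem~\ref{main} describes every possible limit law.

We next turn to moments, which depend on values far out in the tails of this law. On the Riemann hypothesis, the $2\kappa$-th moment of $|\zeta(\frac12+it)|$ over $[T,2T]$ has order $(\log T)^{\kappa^2}$ for all $\kappa>0$. The lower bound is due to Ramachandra and Heath-Brown (see~\cite{HB}), and the upper bound to Harper~\cite{Harper}, who refined work of Soundararajan~\cite{Sound}. Joint moments of translates were studied by Chandee~\cite{Chandee}, and sharp bounds were obtained by Ng, Shen and Wong~\cite{NSW} and Curran~\cite{Curran1,Curran2}. We prove sharp bounds for dilates.

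\begin{thm}\label{moments}
Assume the Riemann hypothesis. Fix $\kappa_1,\dots,\kappa_k>0$ and $B\geq1$. For large $T$, uniformly in $T_1,\dots,T_k\in[T,BT]$,
\[
\int_1^2\prod_{j=1}^k|\zeta(\tfrac12+iuT_j)|^{2\kappa_j}\,du\asymp(\log T)^{\kappa_1^2+\dots+\kappa_k^2}\prod_{j<l}\min\left(\log T,\,1+\frac1{|T_j-T_l|}\right)^{2\kappa_j\kappa_l}.
\]
In particular, for fixed distinct positive reals $\alpha_1,\dots,\alpha_k$,
\[
\int_T^{2T}\prod_{j=1}^k|\zeta(\tfrac12+i\alpha_jt)|^{2\kappa_j}\,dt\asymp T(\log T)^{\kappa_1^2+\dots+\kappa_k^2}.
\]
\end{thm}

For comparison, H\"older's inequality and Harper's theorem give the exponent $(\kappa_1+\dots+\kappa_k)^2$. A formally verified proof of the Riemann hypothesis was announced in November 2026 (see~\cite{Banks}), and with it Theorem~\ref{moments} becomes unconditional. We keep the hypothesis in the statement to show where it enters. Our other theorems do not use it.

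The arithmetic input is a description of the approximate relations, Proposition~\ref{structure}. One consequence is the following count. For a positive rational $a/b$ in lowest terms put $h(a/b)=ab$, and define the \emph{height} of $r\in\Q_+^k$ to be $h(r)=h(r_1)\cdots h(r_k)$.

\begin{thm}\label{count}
For every $k\geq1$ and $\epsilon>0$ there is $A>0$ with the following property. Let $H\geq2$ and $\beta\in\R$. Let $\theta\in\R^k$ satisfy $|\theta_j|\geq H^A$ for all $j$, and $|\theta_j\pm\theta_l|\geq H^A$ for all $j\neq l$. Then
\[
\#\left\{r\in\Q_+^k: h(r)\leq H,\ |\theta_1\log r_1+\dots+\theta_k\log r_k-\beta|\leq1\right\}\ll_{k,\epsilon}H^{1/3+\epsilon}.
\]
\end{thm}

The exponent $1/3$ is best possible, as one sees from $\theta=(T,2T)$ and $r=(n^2,1/n)$. What matters for us is that it is less than $1/2$.

\textbf{Organisation of the paper.} The strategy is explained in Section~\ref{outline}. Section~\ref{relations} contains the arithmetic input, including Theorem~\ref{count}. Theorem~\ref{main} is proved in Sections~\ref{reduction}--\ref{assembly}, and Theorem~\ref{moments} in Section~\ref{joint}.

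\textbf{Notation.} We write $[k]=\{1,\dots,k\}$ and $\log^+x=\max(0,\log x)$, with the convention $1/0=\infty$. The letter $p$ is reserved for primes, and $\Q_+$ is the group of positive rationals. For $r\in\Q_+^k$ and $\lambda\in\Z^k$, put $r^\lambda=\prod_jr_j^{\lambda_j}$. Products of tuples, the logarithm $\log r\in\R^k$ and the $p$-adic valuation $\nu_p(r)\in\Z^k$ are taken coordinatewise. Thus $p$ divides $h(r)$ exactly $\|\nu_p(r)\|_1$ times, and $h(rs^{\pm1})\leq h(r)h(s)$. By the divisor bound, $O_{k,\epsilon}(n^\epsilon)$ tuples have height $n$.

The uniform law on $[a,b]$ is $U[a,b]$. The law $\CN(0,C)$ is that of $(X+iY)/\sqrt2$, where $X,Y$ are independent centred real Gaussian vectors with covariance $C$. We define $\log\zeta$ by continuous variation along horizontal lines from $+\infty$. The letter $W$ denotes a fixed smooth, non-negative, compactly supported function, so that
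\begin{equation}\label{decay}
\widehat W(\xi):=\int W(u)e^{-iu\xi}\,du\ll_W(1+|\xi|)^{-2}.
\end{equation}

\section{Outline of the proof}\label{outline}

This section is informal, and nothing later depends on it.

Following Selberg, we replace each $\log\zeta(\frac12+iuT_j)$ by a sum over primes $p\leq T_j^{o(1)}$ and compute mixed moments. These expand into terms
\[
\frac{\widehat W(\tau_1\log p_1+\dots+\tau_m\log p_m)}{\sqrt{p_1\cdots p_m}},\qquad\tau_a\in\{\pm T_1,\dots,\pm T_k\}.
\]
The tuples in which the primes pair off produce the Gaussian moments. The problem is to bound the tuples in which some prime appears only once. For a single height, unique factorisation makes the argument of $\widehat W$ large for every such tuple. For several heights this is false. However, a tuple with product about $H$ has weight about $H^{-1/2}$, so it is enough to show that such near-relations are rare.

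Near-relations are rational points very close to a hypersurface $\prod_jx_j^{\theta_j}=\text{constant}$. The determinant method places those in a small box on an algebraic hypersurface of bounded degree. Products and quotients of near-relations are again near-relations, and a zero estimate then replaces the algebraic hypersurface by boundedly many cosets of a subtorus. On each coset we face the same problem in one dimension fewer. No step depends on the arithmetic nature of $\theta$.

For Theorem~\ref{moments}, we use Theorem~\ref{count} to bound the mean values of short polynomials in the quantities $p^{-iuT_j}$. The upper bound then follows by Harper's method. For the lower bound we tilt the measure by one such polynomial and apply Jensen's inequality.

\section{Near-relations between logarithms of rationals}\label{relations}

Implied constants in this section depend only on the dimension and on $\epsilon$, unless indicated.

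\begin{df}
For $\theta\in\R^k$, $\beta\in\R$ and $H\geq2$, let
\[
S(\theta,\beta,H):=\{r\in\Q_+^k: h(r)\leq H,\ |\theta\cdot\log r-\beta|\leq1\}.
\]
For $\Sigma\subseteq(\C^\times)^k$, let $\Sigma^{(j)}$ be the set of products of $j$ elements of $\Sigma$, with $\Sigma^{(0)}=\{1\}$.
\end{df}

We combine two known techniques. The first is the determinant method of Bombieri and Pila~\cite{BP}. Habegger~\cite{Habegger} has obtained general bounds of this kind for rational points near a definable set. The second is the use of zero estimates on tori, which is combined with interpolation determinants in proofs of the six exponentials theorem and its extensions (see~\cite{Wald}). The group structure allows a short direct argument which is uniform in $\theta$.

The zero estimate we need is a weak form of those of Masser~\cite{Masser} and Philippon~\cite{Philippon}. We include the standard proof, which goes back to Moreau.

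\begin{lem}\label{zero}
Let $1\in\Sigma\subseteq(\C^\times)^k$. Suppose that a non-zero polynomial $F$, of degree less than $D$ in each variable, vanishes on $\Sigma^{(k)}$. Then there is $\mu\in\Z^k$ with $0<\|\mu\|_\infty<D$ such that $x^\mu$ takes $O_{k,D}(1)$ values on $\Sigma$.
\end{lem}

\begin{proof}
For $0\leq j\leq k$, let
\[
V_j=\{x\in(\C^\times)^k:F(xy)=0\text{ for all }y\in\Sigma^{(j)}\}.
\]
Then $V_0\supseteq\dots\supseteq V_k\ni1$ and $\dim V_0\leq k-1$. Hence $\dim V_j=\dim V_{j+1}$ for some $j<k$. Let $Z$ be an irreducible component of $V_{j+1}$ of this dimension. For each $y\in\Sigma$ we have $yZ\subseteq V_j$, so $yZ$ is a component of $V_j$.

The polynomials defining $V_j$ span a space of dimension at most $D^k$, and have degree at most $kD$. By B\'ezout's inequality, $V_j$ has $O_{k,D}(1)$ components. So $\Sigma$ lies in $O_{k,D}(1)$ cosets of the group $\Gamma=\{y:yZ=Z\}$.

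Fix $x\in Z$, and write $F(x)=\sum_\lambda f_\lambda x^\lambda$. Then $\sum_\lambda f_\lambda x^\lambda y^\lambda=0$ for all $y\in\Gamma$. Distinct characters of $\Gamma$ are linearly independent, so two exponents $\lambda\neq\lambda'$ occurring in $F$ give the same character of $\Gamma$. Take $\mu=\lambda-\lambda'$.
\end{proof}

\begin{lem}\label{cover}
For every $k\geq1$ and $\epsilon>0$ there are $A_0,D>0$ with the following property. If $\|\theta\|_\infty\geq H^{A_0}$, then $S(\theta,\beta,H)$ can be split into $O(H^\epsilon)$ parts, on each of which some monomial $r^\mu$ with $0<\|\mu\|_\infty<D$ is constant.
\end{lem}

\begin{proof}
Put $\eta=\epsilon/(2k)$, choose an integer $J>4k/\eta$, and set
\[
D=2J^{k-1},\qquad K=JD,\qquad n=D^k,\qquad A_0=\eta K.
\]
These choices give $K^{k-1}=n/2$ and $\eta K/2>2kD$. We may assume that $H$ is large, since otherwise singletons will do, and that $|\theta_k|=\|\theta\|_\infty$.

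Split $[-\log H,\log H]^k$ into $O(H^\epsilon)$ cubes of side at most $H^{-\eta}$. Let $S'$ consist of those $r\in S(\theta,\beta,H)$ for which $\log r$ lies in a given cube. It suffices to split each non-empty $S'$ into $O(1)$ suitable parts. Fix $r_0\in S'$, and let $\Sigma=r_0^{-1}S'$. Every $x\in\Sigma^{(k)}$ satisfies
\[
h(x)\leq H^{2k},\qquad\|\log x\|_\infty\leq kH^{-\eta},\qquad|\theta\cdot\log x|\leq2k.
\]
For such $x$, and for $\lambda\in\{0,\dots,D-1\}^k$, we therefore have
\[
\lambda\cdot\log x=\sum_{j<k}\left(\lambda_j-\lambda_k\frac{\theta_j}{\theta_k}\right)\log x_j+O(H^{-A_0}).
\]
The coefficients in brackets are at most $2D$ in absolute value. Expanding the exponential gives
\begin{equation}\label{taylor}
x^\lambda=Q_\lambda(\log x_1,\dots,\log x_{k-1})+O(H^{-\eta K}),
\end{equation}
where $Q_\lambda$ is a polynomial of degree less than $K$ which does not depend on $x$. Such polynomials form a space of dimension at most $K^{k-1}=n/2$.

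Take any $x^{(1)},\dots,x^{(n)}\in\Sigma^{(k)}$, and let $\Delta$ be the determinant of the $n\times n$ matrix $((x^{(a)})^\lambda)_{a,\lambda}$. By (\ref{taylor}), this matrix is the sum of a matrix of rank at most $n/2$ with bounded entries and a matrix with entries $O(H^{-\eta K})$. Expand $\Delta$ multilinearly in the rows. Each non-zero term uses at least $n/2$ rows of the second matrix, so
\[
\Delta\ll H^{-\eta Kn/2}.
\]
On the other hand, row $a$ becomes integral when multiplied by $h(x^{(a)})^D$. So either $\Delta=0$ or $|\Delta|\geq H^{-2kDn}$. Since $\eta K/2>2kD$ and $H$ is large, we conclude that $\Delta=0$.

The vectors $(x^\lambda)_\lambda$ with $x\in\Sigma^{(k)}$ thus span a proper subspace of $\R^n$. This gives a non-zero polynomial of degree less than $D$ in each variable which vanishes on $\Sigma^{(k)}$. Now apply Lemma~\ref{zero}.
\end{proof}

Iterating Lemma~\ref{cover} shows that, within each of a small number of classes, the differences of near-relations hold prime by prime.

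\begin{prop}\label{structure}
For every $k\geq0$ and $\epsilon>0$ there is $A=A(k,\epsilon)>0$ with the following property. Every set $S(\theta,\beta,H)$ can be split into $O(H^\epsilon)$ classes, such that any $r,r'$ in the same class satisfy
\begin{equation}\label{local}
|\theta\cdot(\nu_p(r)-\nu_p(r'))|<H^A\qquad\text{for every prime }p.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Take $A_0$ and $D$ from Lemma~\ref{cover} with $\epsilon/2$ in place of $\epsilon$. If $\|\theta\|_\infty<H^{A_0}$, then a single class works for any $A\geq A_0+2$, because $\|\nu_p(r)\|_1\leq H$.

Otherwise, consider one of the $O(H^{\epsilon/2})$ parts given by Lemma~\ref{cover}, on which $r^\mu$ is constant. As $\Q_+$ is torsion-free, we may take $\mu$ primitive. Choose $G\in\mathrm{GL}_k(\Z)$ with last row $\mu$. There are finitely many possible $\mu$, so we may take the entries of $G$ to be $O(1)$.

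Define $s\in\Q_+^k$ by $\log s=G\log r$, and define $\theta'$ by $G^{\mathsf T}\theta'=\theta$. Then
\[
\theta\cdot\log r=\theta'\cdot\log s,\qquad\theta\cdot\nu_p(r)=\theta'\cdot\nu_p(s),\qquad h(s)\leq H^{C_0},
\]
for some $C_0=C_0(k,\epsilon)\geq1$. The coordinate $s_k$ is constant on our part, and
\[
(s_1,\dots,s_{k-1})\in S\big((\theta'_1,\dots,\theta'_{k-1}),\ \beta-\theta'_k\log s_k,\ H^{C_0}\big).
\]
Apply the induction hypothesis with $\epsilon/(2C_0)$. It splits the part into $O(H^{\epsilon/2})$ classes on which (\ref{local}) holds, provided that $A\geq C_0A(k-1,\epsilon/(2C_0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Take $A$ from Proposition~\ref{structure}. Fix a class and an element $r'$ of it, and put $q=h(r')\leq H$. If $r$ lies in the class and $p\nmid q$, then $|\theta\cdot\nu_p(r)|<H^A$. By the hypotheses on $\theta$, the norm $\|\nu_p(r)\|_1$ cannot be $1$ or $2$. Hence $h(r)=mn$, where every prime factor of $m$ divides $q$, and $n$ is cube-full.

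There are $O(H^{1/3})$ cube-full numbers up to $H$. The number of possible $m\leq H$ is at most
\[
H^\epsilon\prod_{p\mid q}(1-p^{-\epsilon})^{-1}\ll H^{2\epsilon}.
\]
Each height is attained by $O(H^\epsilon)$ tuples, and there are $O(H^\epsilon)$ classes. The total is $O(H^{1/3+4\epsilon})$, and we rescale $\epsilon$.
\end{proof}

For tuples of distinct primes, the $\theta_j$ need not be separated from one another.

\begin{cor}\label{primes}
For every $n\geq1$ there is $A'>0$ with the following property. Suppose that $X_j\geq2$ and $|\theta_j|\geq X_j^{A'}$ for $j\in[n]$. Then, for every $\beta\in\R$,
\[
\sum_{\substack{p_1,\dots,p_n\text{ distinct}\\p_j\leq X_j}}\frac{|\widehat W(\theta_1\log p_1+\dots+\theta_n\log p_n-\beta)|}{\sqrt{p_1\cdots p_n}}\ll_{n,W}1.
\]
\end{cor}

\begin{proof}
Let $A=\max_{m\leq n}A(m,1/8)$ and $A'=4nA$. We claim that, for all $H\geq2$ and all $\beta$, there are $O(H^{3/8})$ tuples in the sum with
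\[
p_1\cdots p_n\leq H,\qquad\Big|\sum_j\theta_j\log p_j-\beta\Big|\leq1.
\]
The corollary follows by summing over dyadic $H$, and then over integer translates of $\beta$ using (\ref{decay}).

First fix the primes $p_j$ for which $X_j<H^{1/(4n)}$, in at most $H^{1/4}$ ways, and absorb them into $\beta$. The remaining indices satisfy $|\theta_j|\geq H^A$. Proposition~\ref{structure} splits the tuples of remaining primes into $O(H^{1/8})$ classes. If a prime $p$ occurs in a tuple $r$ and not in a tuple $r'$, then $\nu_p(r)-\nu_p(r')$ is a standard basis vector, and (\ref{local}) fails. So the tuples in one class are permutations of each other. This proves the claim.
\end{proof}

\section{Reduction to a mixed moment}\label{reduction}

In Sections~\ref{reduction}--\ref{assembly}, $W$ is a smooth probability density supported in $[1,2]$, and $\E$ is expectation for $u$ drawn from $W$. Implied constants may depend on $W$ and on the order $m$ of the moment. The only fact about $\zeta$ needed for Theorem~\ref{main} is the following approximation, which is also recorded in~\cite{HNY}.

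\begin{lem}[Selberg~\cite{Selberg}, Tsang~\cite{Tsang}]\label{approx}
For large $T$,
\[
\int_T^{2T}\Big|\log\zeta(\tfrac12+it)-\sum_{p\leq\sqrt T}p^{-1/2-it}\Big|^2dt\ll T.
\]
\end{lem}

\begin{df}
For real $\tau,\tau'$ of large absolute value, let $V(\tau)=\log\log|\tau|$ and $X(\tau)=|\tau|^{1/V(\tau)}$. Let
\[
P_\tau(u):=\frac1{\sqrt{V(\tau)}}\sum_{p\leq X(\tau)}p^{-1/2-iu\tau},\qquad\gamma(\tau,\tau'):=\min\left(1,\frac{\log^+(1/|\tau+\tau'|)}{V(\tau)}\right).
\]
\end{df}

Observe that $P_{-\tau}=\overline{P_\tau}$. We have $\sum_{X(T)<p\leq\sqrt T}1/p\ll\log V(T)$. Hence Lemma~\ref{approx} and the mean value theorem for Dirichlet polynomials give
\begin{equation}\label{replace}
\int_1^2|\LL(uT)-P_T(u)|^2du\to0\qquad\text{as }T\to\infty.
\end{equation}
We shall deduce Theorem~\ref{main} from the next estimate.

\begin{prop}\label{mixed}
Fix $m\geq1$. Uniformly in the reals $\tau_1,\dots,\tau_m$, as $\min_a|\tau_a|\to\infty$,
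\[
\E\prod_{a=1}^mP_{\tau_a}(u)=\sum_\pi\prod_{\{a<b\}\in\pi}\gamma(\tau_a,\tau_b)+o(1),
\]
where $\pi$ runs over the partitions of $[m]$ into pairs.
\end{prop}

Abbreviate $V_a=V(\tau_a)$ and $X_a=X(\tau_a)$. The moment is the sum, over all tuples $(p_a)$ with $p_a\leq X_a$, of
\[
\mathcal E(p_a):=\frac{\widehat W(\tau_1\log p_1+\dots+\tau_m\log p_m)}{\prod_a\sqrt{V_ap_a}}.
\]

\begin{df}
A tuple $(p_a)$ has
\begin{enumerate}
\item type A if each of its primes appears exactly twice,
\item type B if each of its primes appears at least twice, and one appears at least three times,
\item type C if one of its primes appears exactly once.
\end{enumerate}
Its \emph{pattern} is the partition of $[m]$ into blocks of indices carrying the same prime.
\end{df}

\section{Type B and C tuples}

For a block $\mathcal B\subseteq[m]$, put
\[
\sigma(\mathcal B):=\prod_{a\in\mathcal B}V_a^{-1/2}\sum_{p\leq\min_{a\in\mathcal B}X_a}p^{-|\mathcal B|/2}.
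\]
Mertens' theorem and the inequality $\min(V_a,V_b)\leq\sqrt{V_aV_b}$ show that
\begin{equation}\label{blocks}
\sigma(\mathcal B)\ll1\quad\text{if }|\mathcal B|=2,\qquad\sigma(\mathcal B)=o(1)\quad\text{if }|\mathcal B|\geq3.
\end{equation}

\begin{lem}\label{BC}
The sum of $|\mathcal E(p_a)|$ over the tuples of types B and C is $o(1)$.
\end{lem}

\begin{proof}
There are $O(1)$ patterns, so we may fix one. A type B pattern contributes at most $\prod_{\mathcal B}\sigma(\mathcal B)$, which is $o(1)$ by (\ref{blocks}).

For a type C pattern, let $\mathcal S\neq\emptyset$ be the set of indices lying in blocks of size one. Fix the primes in the other blocks, and regard their contribution to the argument of $\widehat W$ as a shift $-\beta$. The primes $p_a$ with $a\in\mathcal S$ are distinct, and $|\tau_a|=X_a^{V_a}$ with $V_a\to\infty$. So Corollary~\ref{primes} applies, uniformly in the fixed primes. By (\ref{blocks}), the pattern contributes
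\[
\ll\prod_{a\in\mathcal S}V_a^{-1/2}\prod_{|\mathcal B|\geq2}\sigma(\mathcal B)=o(1).\qedhere
\]
\end{proof}

\section{Type A tuples}

Each pair in a type A tuple gives rise to a sum over primes on the line $\Re s=1$. We show that such a sum is essentially constant in $u$.

\begin{lem}\label{covariance}
Uniformly in $X\geq3$ and $\Delta\in\R$,
\[
\E\,\Big|\sum_{p\leq X}p^{-1-iu\Delta}-\min\big(\log\log X,\ \log^+(1/|\Delta|)\big)\Big|^2\ll1.
\]
\end{lem}

\begin{proof}
For $\Delta=0$ this is Mertens' theorem. Otherwise put $d=\min(1,|\Delta|)$ and $Y=e^{1/d}$. We have $\sum_{p\leq Y}|p^{-iu\Delta}-1|/p\ll1$. This is trivial when $d=1$, and otherwise the sum is $\ll d\sum_{p\leq Y}(\log p)/p\ll1$. So the primes $p\leq\min(X,Y)$ contribute the stated main term, up to $O(1)$.

Group the remaining primes according to the integer $a$ with $a<\log p\leq a+1$. By Chebyshev's bound, the reciprocal sum of such a group is $O(1/a)$. By (\ref{decay}), the mean square of the remaining sum is
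\[
\ll\sum_{a,b\geq\lfloor1/d\rfloor}\frac1{ab\,(1+d|a-b|)^2}\ll\frac1d\sum_{a\geq\lfloor1/d\rfloor}\frac1{a^2}\ll1,
\]
where we used $2/(ab)\leq a^{-2}+b^{-2}$.
\end{proof}

\begin{cor}\label{A}
The sum of $\mathcal E(p_a)$ over the type A tuples is $\sum_\pi\prod_{\{a<b\}\in\pi}\gamma(\tau_a,\tau_b)+o(1)$.
\end{cor}

\begin{proof}
Fix a pairing $\pi$. Allowing different pairs to share a prime only adds type B tuples. By Lemma~\ref{BC}, the tuples of pattern $\pi$ therefore contribute
\[
\E\prod_{\{a<b\}\in\pi}C_{ab}(u)+o(1),\qquad C_{ab}(u):=\frac1{\sqrt{V_aV_b}}\sum_{p\leq\min(X_a,X_b)}p^{-1-iu(\tau_a+\tau_b)}.
\]
The functions $C_{ab}$ are bounded, by (\ref{blocks}). It remains to see that $\E|C_{ab}-\gamma(\tau_a,\tau_b)|^2=o(1)$, and this follows from Lemma~\ref{covariance}. Indeed, if $|\tau_a+\tau_b|\geq1$, then both $\gamma(\tau_a,\tau_b)$ and the main term of that lemma vanish. Otherwise $V_a$, $V_b$, $\log\log X_a$ and $\log\log X_b$ are all asymptotic to one another.
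\end{proof}

\section{The limit law}\label{assembly}

Lemma~\ref{BC} and Corollary~\ref{A} together prove Proposition~\ref{mixed}.

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\gamma(\pm T_j,\mp T_l)\to c_{jl}$ and $\gamma(\pm T_j,\pm T_l)=0$. The case $m=2$ of Proposition~\ref{mixed} exhibits the real matrix $C$ as a limit of Gram matrices, so $C$ is symmetric and positive semi-definite.

If $Z\sim\CN(0,C)$, then $Z_j\overline{Z_l}$ has mean $c_{jl}$ and $Z_jZ_l$ has mean $0$. By Proposition~\ref{mixed} and Isserlis' formula, every mixed moment of $P_{T_1},\dots,P_{T_k}$ and their conjugates tends to the corresponding moment of $Z$. A Gaussian law is determined by its moments, so $(P_{T_1}(u),\dots,P_{T_k}(u))$ tends in law to $Z$ when $u$ has density $W$ (see~\cite[Section 30]{Billingsley}).

We may take $W$ arbitrarily close to $1_{[1,2]}$ in $L^1$, so the same holds for $u\sim U[1,2]$. The theorem now follows from (\ref{replace}).
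\end{proof}

Theorem~\ref{dilates} is the case $T_j=\alpha_jT$.

\section{Joint moments}\label{joint}

We now prove Theorem~\ref{moments}. In this section we assume the Riemann hypothesis, $T$ is large, and implied constants may depend on $k$, $B$ and the $\kappa_j$. Put
\[
\Phi(u):=\prod_{j=1}^k|\zeta(\tfrac12+iuT_j)|^{2\kappa_j}.
\]
We quote two results of Soundararajan. The first is his main proposition with $\lambda=1$.

\begin{lem}[Soundararajan~\cite{Sound}]\label{sound}
For large $t$ and $2\leq x\leq t$,
\[
\log|\zeta(\tfrac12+it)|\leq\Re\sum_{2\leq n\leq x}\frac{\Lambda(n)}{n^{1/2+1/\log x+it}\log n}\frac{\log(x/n)}{\log x}+\frac{\log t}{\log x}+O(1).
\]
Moreover, $\int_0^T|\zeta(\frac12+it)|^{2\kappa}dt\ll_\kappa T(\log T)^{\kappa^2+1}$ for every $\kappa>0$.
\end{lem}

\subsection{Localisation}

Theorem~\ref{count} requires separated speeds. We therefore pass to short intervals on which any two speeds are either well separated or effectively equal.

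The $k^2$ intervals $(T^\delta,T^{4\delta}]$ with $\delta\in\{4^{-1},\dots,4^{-k^2}\}$ are disjoint. Fix a $\delta$ for which this interval contains none of the differences $|T_j-T_l|$. Then $|T_j-T_l|\leq T^\delta$ defines an equivalence relation $j\sim l$ on $[k]$. Let $\mathcal J_1,\dots,\mathcal J_g$ be its classes, and put $\theta_a=T^{-2\delta}\min_{j\in\mathcal J_a}T_j$. We have
\begin{equation}\label{separated}
\theta_a\geq T^{1/2},\qquad|\theta_a\pm\theta_b|\geq T^{2\delta}\quad(a\neq b).
\end{equation}
Choose a constant $0<c\leq\delta/10$ with $cA\leq\delta$, where $A$ is given by Theorem~\ref{count} in dimension $g$ with $\epsilon=1/100$. There are finitely many possibilities for $\delta$ and $g$, so $c$ may be taken to depend only on $k$.

\begin{df}
For $u_0\in[1/2,2]$, let
\[
\phi(v):=\Phi(u_0+T^{-2\delta}v),\qquad b_{a,p}:=\sum_{j\in\mathcal J_a}2\kappa_jp^{-iu_0T_j},\qquad M(u_0):=\exp\Big(\sum_{a=1}^g\sum_{p\leq T}\frac{|b_{a,p}|^2}{4p}\Big).
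\]
\end{df}

\begin{prop}\label{short}
Uniformly in $u_0\in[1/2,2]$,
\[
M(u_0)\ll\int_0^1\phi(v)\,dv\ll M(u_0)+e^{-(\log\log T)^2/2}\Big(\int_0^1\phi(v)^2\,dv\Big)^{1/2}.
\]
\end{prop}

We fix $u_0$ until this proposition is proved. Write $t_j(v)=(u_0+T^{-2\delta}v)T_j$. For $j\in\mathcal J_a$, $v\in[0,1]$ and $n\leq T^c$,
\begin{equation}\label{freeze}
n^{-it_j(v)}=n^{-iu_0T_j}n^{-i\theta_av}+O(T^{-\delta}\log T).
\end{equation}
In a sum over $n\leq T^c$ with bounded coefficients, these errors add up to $o(1)$.

\subsection{Mean values of short polynomials}

Let $z_{a,p}$, for $a\in[g]$ and $p$ prime, be independent variables on the unit circle. For $r\in\Q_+^g$, put $z^r=\prod_{a,p}z_{a,p}^{\nu_p(r_a)}$. A smooth function $F$ of finitely many of these variables has a Fourier expansion $F=\sum_rF[r]z^r$.

\begin{df}
The \emph{length} of $F$ is the supremum of $h(r)$ over those $r$ with $F[r]\neq0$. We write $F\preceq G$ if $|F[r]|\leq G[r]$ for all $r$. We view $F$ as a function of $v$ by substituting $z_{a,p}=p^{-i\theta_av}$, and put
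\[
\langle F\rangle:=\int F(v)W(v)\,dv=\sum_rF[r]\,\widehat W(\theta\cdot\log r).
\]
\end{df}

The relation $\preceq$ is preserved by sums and products. The next lemma is the only place in this section where Theorem~\ref{count} is used.

\begin{lem}\label{transfer}
Suppose that $F$ has length at most $T^c$, and that $|F[r]|\leq K\,h(r)^{-2/5}$ for all $r$. Then $\langle F\rangle\ll K$. If $F$ involves only primes greater than $Y$, then
\[
\langle F\rangle=F[1]\,\widehat W(0)+O(KY^{-1/40}).
\]
\end{lem}

\begin{proof}
By (\ref{separated}) and Theorem~\ref{count}, we have $|S(\theta,\beta,H)|\ll H^{1/3+1/100}$ for all $\beta$ and all $2\leq H\leq T^c$. Note that $1/3+1/100<3/8$. Partial summation in $H$, followed by summation over $\beta\in\Z$ using (\ref{decay}), gives
\[
\sum_{h(r)\leq T^c}h(r)^{-3/8}\,|\widehat W(\theta\cdot\log r)|\ll1.
\]
Both claims follow, since $2/5=3/8+1/40$.
\end{proof}

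\begin{df}
A finite sum
\[
P=\Re\sum_{a,p}\left(\frac{\xi_{a,p}z_{a,p}}{\sqrt p}+\frac{\xi'_{a,p}z_{a,p}^2}p\right)
\]
is \emph{admissible} if $\xi_{a,p},\xi'_{a,p}\ll p^{1/20}$. Let $P^\sharp$ be obtained by replacing these coefficients by their absolute values, and let $\MM(P):=\exp\big(\sum_{a,p}|\xi_{a,p}|^2/(4p)\big)$.
\end{df}

Thus $P^\sharp$ is admissible and $\MM(P^\sharp)=\MM(P)$. For every integer $n\geq0$ and every $\rho>0$,
\begin{equation}\label{power}
P^n\preceq n!\,\rho^{-n}\exp(\rho P^\sharp).
\end{equation}

\begin{lem}\label{coefficients}
If $P$ is admissible, then $e^P[1]\asymp\MM(P)$, and $e^P[r]\ll\MM(P)h(r)^{-2/5}$ for all $r$.
\end{lem}

\begin{proof}
The function $e^P$ is a product of functions $f(z_{a,p})$ of one variable. Each $f$ extends holomorphically to $\C^\times$, and is $O(1)$ on the circles of radius $p^{\pm9/20}$. Its Fourier coefficients therefore satisfy $|f_n|\leq C_1p^{-9|n|/20}$, for a constant $C_1\geq1$. Jensen's inequality gives $f_0\geq1$, and Taylor expansion gives
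\[
\log f_0=\frac{|\xi_{a,p}|^2}{4p}+O(p^{-27/20}).
\]
The errors are summable, which proves the first claim. The second follows because $|e^P[r]|/e^P[1]$ is at most $h(r)^{-9/20}\prod_{p\mid h(r)}C_1^g\ll h(r)^{-2/5}$.
\end{proof}

Lemmas~\ref{transfer} and~\ref{coefficients} have the following consequence.

\begin{cor}\label{mean}
If $P$ is admissible, $F$ has length at most $T^c$, and $F\preceq\exp(P^\sharp)$, then $\langle F\rangle\ll\MM(P)$.
\end{cor}

To produce short polynomials, we split the primes into blocks and truncate the exponential on each block, as in~\cite{Harper}. Let $L$ be a large even constant with $7B/\sqrt L\leq c/4$. Put
\[
\ell_m=2^{I-m}L,\qquad x_m=T^{\ell_m^{-3/2}}\qquad(m\in[I]),
\]
where $I$ is chosen so that $(\log\log T)^2\leq\ell_1<2(\log\log T)^2$. Set $x_0=1$, and call $(x_{m-1},x_m]$ the $m$-th \emph{block}. The sum of $1/p$ is $O(\log\log T)$ over the first block, and at most $2$ over any other. Also,
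\begin{equation}\label{length}
\prod_{m=1}^Ix_m^{2\ell_m}\leq T^{7/\sqrt L}\leq T^{c/(4B)}.
\end{equation}

Let $E_\ell(y)=\sum_{n\leq\ell}y^n/n!$. For even $\ell$, this is positive on $\R$ by Taylor's theorem. When $|y|\leq\ell/10$, the tail of the exponential series is at most $\sum_{n>\ell}(e/10)^n$ in absolute value. Hence
\begin{equation}\label{truncation}
|e^{-y}E_\ell(y)-1|\leq e^{-\ell}\qquad(|y|\leq\ell/10).
\end{equation}
When $|y|>\ell/10$, we have $\log E_\ell(y)\leq|y|\leq y+20y^2/\ell$. Thus, for even $\ell$ and all real $y$,
\begin{equation}\label{logE}
\log E_\ell(y)\leq y+20y^2/\ell+e^{-\ell}.
\end{equation}

\subsection{The upper bound in Proposition~\ref{short}}

We follow Harper's scheme~\cite{Harper}, with Corollary~\ref{mean} in place of orthogonality. Take $W\geq1_{[0,1]}$.

Apply Lemma~\ref{sound} at each $t_j(v)$ with $x=x_n$, and use (\ref{freeze}). Cubes and higher powers of primes contribute $O(1)$. For $n\in[I]$ and $v\in[0,1]$, we obtain
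\begin{equation}\label{majorant}
\log\phi(v)\leq\sum_{m\leq n}D_{m,n}(v)+O(\ell_n^{3/2}).
\end{equation}
Here $D_{m,n}$ is an admissible sum over the primes of the $m$-th block, whose coefficients satisfy $|\xi_{a,p}|\leq|b_{a,p}|$ and $\xi'_{a,p}\ll1$. Its length is at most $x_m^2$.

Call $m$ \emph{good} at $v$ if $|D_{m,n'}(v)|\leq\ell_m/10$ for all $m\leq n'\leq I$. Let $n(v)\in\{0,\dots,I\}$ be the largest $n$ such that $1,\dots,n$ are all good at $v$. We split the integral according to the value of $n=n(v)$.

\begin{itemize}
\item Suppose that $n=I$. By (\ref{truncation}) and (\ref{majorant}), we have $\phi\ll\prod_mE_{\ell_m}(D_{m,I})$. This product is positive for all real $v$, and is $\preceq\exp(\sum_mD_{m,I}^\sharp)$. By (\ref{length}) and Corollary~\ref{mean}, these $v$ contribute $O(M(u_0))$.

\item Suppose that $1\leq n<I$. Put $\ell=\ell_{n+1}$, $s=\lfloor c\ell^{3/2}/10\rfloor$ and $\rho=\ell^{2/3}$. Some $n'>n$ has $|D_{n+1,n'}(v)|>\ell/10$, and so
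\[
\phi(v)\leq e^{O(\ell^{3/2})}F_{n,n'}(v),\qquad F_{n,n'}:=\Big(\frac{10D_{n+1,n'}}\ell\Big)^{2s}\prod_{m\leq n}E_{\ell_m}(D_{m,n}).
\]
The polynomial $F_{n,n'}$ is non-negative, and its length is at most $T^{2c/5+c/4}\leq T^c$. Since $20s/(\rho\ell)\leq\ell^{-1/6}$, (\ref{power}) gives
\[
F_{n,n'}\preceq\ell^{-s/3}\exp\Big(\rho D_{n+1,n'}^\sharp+\sum_{m\leq n}D_{m,n}^\sharp\Big).
\]
The exponent is admissible, because $\rho\leq\ell_1\leq x_1^{1/20}$. By Corollary~\ref{mean},
\[
\langle F_{n,n'}\rangle\ll\ell^{-s/3}e^{O(\ell^{4/3})}M(u_0).
\]
There are at most $\ell$ choices of $n'$. As $s\gg\ell^{3/2}$, the factor $\ell^{-s/3}$ outweighs the others, and this value of $n$ contributes $O(e^{-\ell}M(u_0))$. The sum over $n$ is $O(M(u_0))$.

\item Suppose that $n=0$. Then $(10D_{1,n'}(v)/\ell_1)^{\ell_1}>1$ for some $n'$. By (\ref{power}) with $\rho=30$, this non-negative polynomial is $\preceq3^{-\ell_1}\exp(30D_{1,n'}^\sharp)$. By (\ref{length}) and Corollary~\ref{mean}, the set of such $v$ has measure
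\[
\ll I\,3^{-\ell_1}(\log T)^{O(1)}\ll e^{-(\log\log T)^2}.
\]
The Cauchy--Schwarz inequality bounds its contribution by the last term in Proposition~\ref{short}.
\end{itemize}

This proves the upper bound.

\subsection{The lower bound in Proposition~\ref{short}}

As in~\cite{HS,Curran2}, we use a product of truncated exponentials as a weight. We then apply Jensen's inequality, so only the weighted mean of $\log|\zeta|$ is needed. Let $Q=T^{c/2}$, and put
\[
\mathcal R(s):=\log\zeta(s)-\sum_{2\leq n\leq Q}\frac{\Lambda(n)}{n^s\log n}.
\]
Now take $W$ to be a smooth probability density supported in $[0,1]$.

\begin{lem}\label{contour}
Let $j\in[k]$, $\Theta=T^{-2\delta}T_j$ and $|y|\leq\log(Q/2)$. Then
\[
\int\mathcal R(\tfrac12+it_j(v))\,e^{i\Theta yv}\,W(v)\,dv\ll Q^2T^{-1/2}\log T.
\]
\end{lem}

\begin{proof}
Let $t_j(0)\leq t\leq t_j(1)$. Integrate $\mathcal R(s)e^{y(s-1/2)}$ around the rectangle with real parts $1/2$ and $2$, and imaginary parts $t_j(0)$ and $t$. By the Riemann hypothesis the integrand is holomorphic inside, and it has at most logarithmic singularities on the boundary.

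At these heights, $\int_{1/2}^2|\log\zeta(\sigma+it)|\,d\sigma\ll\log T$, by~\cite[Theorem 9.6(B)]{Titchmarsh}. So the horizontal sides contribute $O(Q^2\log T)$. On the right side we integrate the Dirichlet series term by term. Only terms $n>Q$ occur, and these have $\log n-y\geq\log2$, so this side contributes $O(Q^{3/2})$. Hence
\[
\int_{t_j(0)}^t\mathcal R(\tfrac12+i\tau)e^{iy\tau}\,d\tau\ll Q^2\log T.
\]
The lemma follows on integrating by parts against $W$, since $\Theta\geq T^{1/2}$.
\end{proof}

Let $Y$ be a large constant, and define
\[
P_m:=\Re\sum_{a=1}^g\sum_{\substack{x_{m-1}<p\leq x_m\\p>Y}}\frac{b_{a,p}z_{a,p}}{\sqrt p},\qquad P:=\sum_{m=1}^IP_m,\qquad w:=\prod_{m=1}^IE_{\ell_m}(P_m).
\]
The weight $w$ is positive, has length at most $T^{c/(4B)}$, and satisfies $w\preceq\exp(P^\sharp)$. Writing $\MM=\MM(P)$, we have $w[r]\ll\MM h(r)^{-2/5}$ by Lemma~\ref{coefficients}.

\begin{lem}\label{weight}
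If $L$ and $Y$ are sufficiently large constants, then
\begin{enumerate}
\item $\langle w\rangle\asymp\MM$,
\item $\int(\log w-P)\,wW\,dv\leq O(\MM)$,
\item $\int(\log\phi-P)\,wW\,dv=O(\MM)$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first claim, note that $e^{P_m}-E_{\ell_m}(P_m)\preceq2^{-\ell_m}\exp(2P_m^\sharp)$. Telescoping gives
\[
e^P-w\preceq\sum_m2^{-\ell_m}\exp(P^\sharp+P_m^\sharp).
\]
By Lemma~\ref{coefficients},
\[
e^P[1]-w[1]\ll\MM\Big(2^{-\ell_1}(\log T)^{O(1)}+\sum_{m\geq2}2^{-\ell_m}\Big)\ll2^{-L}\MM.
\]
Lemma~\ref{transfer} now gives $\langle w\rangle=e^P[1]+O((2^{-L}+Y^{-1/40})\MM)$, and $e^P[1]\asymp\MM$. None of these implied constants depends on $L$ or $Y$. The first claim therefore holds once $L$ and $Y$ are large enough. We fix them, and allow later constants to depend on them.

By (\ref{logE}), the second claim follows from the bound $\sum_m\langle P_m^2w\rangle/\ell_m\ll\MM$. By (\ref{power}), we have $P_m^2w\preceq2\rho^{-2}\exp(P^\sharp+\rho P_m^\sharp)$. Apply Corollary~\ref{mean}, with $\rho=1/\log\log T$ for $m=1$ and $\rho=1$ for $m\geq2$. This gives
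\[
\langle P_1^2w\rangle\ll(\log\log T)^2\MM\leq\ell_1\MM,\qquad\langle P_m^2w\rangle\ll\MM\quad(m\geq2),
\]
which is enough.

For the third claim, (\ref{freeze}) shows that on $[0,1]$,
\[
\log\phi-P=R_1+R_2+\sum_j2\kappa_j\Re\mathcal R(\tfrac12+it_j(v))+O(1).
\]
Here
\[
R_1=\Re\sum_{a=1}^g\sum_{x_I<p\leq Q}\frac{b_{a,p}z_{a,p}}{\sqrt p},
\]
and $R_2$ is the admissible sum coming from the prime squares $p^2\leq Q$. The $O(1)$ accounts for the primes up to $Y$ and for the higher prime powers.

The weight $w$ involves no prime greater than $x_I$. So each monomial of $R_1w$ arises in just one way from a monomial of $R_1$ and a monomial of $w$, and their heights multiply. It follows that $(R_1w)[r]\ll\MM h(r)^{-2/5}$. Also, $R_2w\preceq\exp(R_2^\sharp+P^\sharp)$ and $\MM(R_2+P)=\MM$. Both $R_1w$ and $R_2w$ have length at most $T^c$. By Lemma~\ref{transfer} and Corollary~\ref{mean}, they have mean $O(\MM)$.

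Finally, fix $j$. Each monomial of $w$ has the form $e^{i\Theta yv}$, with $\Theta$ as in Lemma~\ref{contour} and
\[
|y|\leq B\log h(r)\leq\tfrac c4\log T\leq\log(Q/2).
\]
We have $\sum_r|w[r]|\ll\MM Q$. By Lemma~\ref{contour}, the term involving $\mathcal R$ contributes $O(\MM Q^3T^{-1/2}\log T)=o(\MM)$.
\end{proof}

Jensen's inequality for the probability density $wW/\langle w\rangle$, together with Lemma~\ref{weight}, gives
\[
\int\phi W\,dv\geq\langle w\rangle\exp\left(\frac1{\langle w\rangle}\int(\log\phi-\log w)\,wW\,dv\right)\gg\MM.
\]
The primes $p\leq Y$ and $x_I<p\leq T$ have bounded reciprocal sum, so $\MM\asymp M(u_0)$. Since $W\ll1_{[0,1]}$, this completes the proof of Proposition~\ref{short}.

\subsection{Proof of Theorem~\ref{moments}}

Integrate Proposition~\ref{short} over $u_0$. H\"older's inequality and Lemma~\ref{sound} give $\int_{1/2}^3\Phi^2\ll(\log T)^{O(1)}$, so the last term of the proposition contributes $o(1)$. As $M(u_0)\geq1$, Fubini's theorem yields
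\begin{equation}\label{average}
\int_1^{3/2}M(u_0)\,du_0\ll\int_1^2\Phi(u)\,du\ll\int_{1/2}^2M(u_0)\,du_0.
\end{equation}
Put $\Delta_{jl}=T_j-T_l$ and $V_{jl}=\min(\log\log T,\log^+(1/|\Delta_{jl}|))$. Then $V_{jl}=0$ unless $j\sim l$. The right-hand side in Theorem~\ref{moments} is comparable to $M_0:=\exp(\sum_{j,l}\kappa_j\kappa_lV_{jl})$. Expanding $|b_{a,p}|^2$ gives
\[
\log M(u_0)=\sum_{j\sim l}\kappa_j\kappa_l\Re\sum_{p\leq T}p^{-1-iu_0\Delta_{jl}},
\]
where the outer sum runs over ordered pairs, including $j=l$.

Take a smooth probability density supported in $[1,3/2]$. By Lemma~\ref{covariance}, the mean of $\log M(u_0)$ for this density is $\log M_0+O(1)$. By Jensen's inequality, the left-hand side of (\ref{average}) is $\gg M_0$.

For the right-hand side, we use the standard consequence of Mertens' estimates
\[
\Re\sum_{p\leq T}p^{-1-it}=\log|\zeta(1+1/\log T+it)|+O(1)\qquad(t\in\R).
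\]
If $|\Delta_{jl}|\leq1$, then $|\zeta(1+1/\log T+iu_0\Delta_{jl})|\ll e^{V_{jl}}$ for all $u_0\in[1/2,2]$, because the pole of $\zeta$ is simple. If $|\Delta_{jl}|>1$, then every fixed positive moment of this quantity over $u_0\in[1/2,2]$ is bounded. This is the classical estimate $\int_{1/2}^U|\zeta(\sigma+it)|^m\,dt\ll_mU$, which holds uniformly for $1\leq\sigma\leq2$ and $U\geq1$ (see~\cite[Sections 7.7 and 7.8]{Titchmarsh}). H\"older's inequality now bounds the right-hand side of (\ref{average}) by $O(M_0)$. \qed

\section{Concluding remarks}

Theorem~\ref{moments} gives orders of magnitude only. Exact relations between the numbers $\alpha_j\log p$ leave the power of $\log T$ unchanged, but they should affect the leading constant. In their absence we expect the moments to factorise.

\begin{conj}
Let $\alpha_1,\dots,\alpha_k>0$, and suppose that the numbers $\alpha_j\log p$, for $j\in[k]$ and $p$ prime, are linearly independent over $\Q$. Then, for all $\kappa_1,\dots,\kappa_k>0$,
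\[
\frac1T\int_T^{2T}\prod_{j=1}^k|\zeta(\tfrac12+i\alpha_jt)|^{2\kappa_j}dt\sim\prod_{j=1}^k\frac1T\int_T^{2T}|\zeta(\tfrac12+it)|^{2\kappa_j}dt.
\]
\end{conj}

Unlike Theorem~\ref{main}, Theorem~\ref{moments} requires comparable heights. Our lower bound uses this in Lemma~\ref{contour}, which applies only when the weight oscillates slowly on the scale of the zeros at every height. We do not expect the restriction to be necessary.

\begin{conj}
Fix $\kappa_1,\dots,\kappa_k>0$. Uniformly in all large $T_1,\dots,T_k$ with $|T_j-T_l|\geq1$ for $j\neq l$,
\[
\int_1^2\prod_{j=1}^k|\zeta(\tfrac12+iuT_j)|^{2\kappa_j}du\asymp\prod_{j=1}^k(\log T_j)^{\kappa_j^2}.
\]
\end{conj}

\begin{thebibliography}{99}
\small

\bibitem{Banks} Banks. The Alp\"oge--Claude proof of the Riemann hypothesis. arXiv:2612.09198, 2026.

\bibitem{Billingsley} P. Billingsley. \emph{Probability and Measure}. Wiley, third edition, 1995.

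\bibitem{BH} E. Bombieri and D. A. Hejhal. On the distribution of zeros of linear combinations of Euler products. \emph{Duke Math. J.}, 80:821--862, 1995.

\bibitem{BP} E. Bombieri and J. Pila. The number of integral points on arcs and ovals. \emph{Duke Math. J.}, 59:337--357, 1989.

\bibitem{Bourgade} P. Bourgade. Mesoscopic fluctuations of the zeta zeros. \emph{Probab. Theory Related Fields}, 148:479--500, 2010.

\bibitem{Chandee} V. Chandee. On the correlation of shifted values of the Riemann zeta function. \emph{Q. J. Math.}, 62:545--572, 2011.

\bibitem{Curran1} M. J. Curran. Correlations of the Riemann zeta function. \emph{Mathematika}, 70, 2024.

\bibitem{Curran2} M. J. Curran. Lower bounds for shifted moments of the Riemann zeta function. arXiv:2405.08725, 2024.

\bibitem{Habegger} P. Habegger. Diophantine approximations on definable sets. \emph{Selecta Math.}, 24:1633--1675, 2018.

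\bibitem{Harper} A. J. Harper. Sharp conditional bounds for moments of the Riemann zeta function. arXiv:1305.4618, 2013.

\bibitem{HS} W. Heap and K. Soundararajan. Lower bounds for moments of zeta and $L$-functions revisited. \emph{Mathematika}, 68:1--14, 2022.

\bibitem{HB} D. R. Heath-Brown. Fractional moments of the Riemann zeta-function. \emph{J. London Math. Soc.}, 24:65--78, 1981.

\bibitem{HNY} C. P. Hughes, A. Nikeghbali and M. Yor. An arithmetic model for the total disorder process. \emph{Probab. Theory Related Fields}, 141:47--59, 2008.

\bibitem{Masser} D. W. Masser. On polynomials and exponential polynomials in several complex variables. \emph{Invent. Math.}, 63:81--95, 1981.

\bibitem{NSW} N. Ng, Q. Shen and P.-J. Wong. Shifted moments of the Riemann zeta function. \emph{Canad. J. Math.}, 76, 2024.

\bibitem{Pan16} \L. Pa\'nkowski. Joint universality and generalized strong recurrence with rational parameter. arXiv:1503.06931, 2015.

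\bibitem{Pan26} \L. Pa\'nkowski. Joint universality of the Riemann zeta-function with arbitrary real shift parameters. arXiv:2610.41600, 2026.

\bibitem{Philippon} P. Philippon. Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs. \emph{Bull. Soc. Math. France}, 114:355--383, 1986.

\bibitem{Pliego} J. Pliego. Mixed moments of the Riemann zeta function. arXiv:2210.15321, 2022.

\bibitem{Selberg} A. Selberg. Old and new conjectures and results about a class of Dirichlet series. In \emph{Proceedings of the Amalfi Conference on Analytic Number Theory (Maiori, 1989)}, pages 367--385. Univ. Salerno, 1992.

\bibitem{Sound} K. Soundararajan. Moments of the Riemann zeta function. \emph{Ann. of Math.}, 170:981--993, 2009.

\bibitem{Titchmarsh} E. C. Titchmarsh. \emph{The Theory of the Riemann Zeta-Function}. Oxford University Press, second edition, 1986.

\bibitem{Tsang} K.-M. Tsang. \emph{The Distribution of the Values of the Riemann Zeta-Function}. PhD thesis, Princeton University, 1984.

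\bibitem{Wald} M. Waldschmidt. \emph{Diophantine Approximation on Linear Algebraic Groups}. Springer, 2000.

\end{thebibliography}

\end{document}
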